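\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\title{Monotonic reduction of the Casimir force by magnetoplasmons,
and its optimal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field parallel to two semiconductor slabs (the Voigt
configuration) has been predicted to weaken their Casimir attraction. The
prediction rests on a numerical calculation that omits TE--TM conversion. We
prove the reduction with conversion included and determine how large it can
be. For identical isotropic Drude--Lorentz slabs the force decreases strictly
with the field, at every separation, temperature and damping. For homogeneous
slabs of any thickness it stays above $3/32$ of its zero-field value, and this
constant is optimal. The binding free energy also decreases for mirror pairs
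of any shape, and for any magnetized body facing a body that is insensitive to
the field. For arbitrary bodies and fields its magnitude never exceeds the
zero-field value.
\end{abstract}

\maketitle

\section{Introduction}

Lifshitz theory expresses the Casimir force through the reflection
coefficients of two surfaces \cite{lifshitz}. In a doped semiconductor a
static magnetic field turns plasmons into magnetoplasmons and changes these
coefficients. Esquivel-Sirvent, Garc\'ia-Serrano, Palomino-Ovando and
Cocoletzi \cite{source} computed the force between two InSb slabs in the Voigt
configuration and found that it falls as the field grows. The effect has been
proposed as a way to control pull-in in microswitches \cite{pullin}. Their
calculation is numerical and uses a lossless plasma. It also treats TE and TM
waves as uncoupled, which is correct only for wave vectors perpendicular to the
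field.

Mode conversion was included perturbatively by Bruno and Metalidis
\cite{bruno,metalidis}, and to all orders by Fuchs \emph{et al.}\ \cite{fuchs},
who evaluated the force for InSb. Gelbwaser-Klimovsky \emph{et al.}\
\cite{gelbwaser} established the free-energy formula for nonreciprocal bodies
of any shape. They also showed that nonreciprocity adds a repulsive term
between mirror images, which always attract in the reciprocal case
\cite{kenneth,bachas}. Repulsion between Hall layers, and limits on it, are
studied in Refs.~\cite{wilson,fialkovsky,grushin}.

To our knowledge it has not been shown that the decrease with the field is a
general law, nor how far it can go. The sign is not evident. The field
suppresses the diagonal transverse response, but it also creates a Hall
response, which in the Voigt configuration adds to the attraction. We prove
that the attractive force per unit area between identical homogeneous
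isotropic slabs satisfies
\begin{equation}
\tfrac{3}{32}F(0)<F(B_2)<F(B_1)\le F(0),\qquad 0\le B_1<B_2 ,
\label{main}
\end{equation}
and that $3/32$ cannot be increased. We also extend the monotonicity to other
shapes and field directions.

We consider nonmagnetic bodies in vacuum and use rationalized units with $c=1$.
The applied field is $B\,{\bf b}({\bf r})$, where the pattern ${\bf b}$ is fixed
and the strength $B$ varies. Each of finitely many species of charges, with
density $n_\alpha({\bf r})$ and displacement ${\bf s}$, obeys
\begin{equation}
m_\alpha(\ddot{\bf s}+\gamma_\alpha\dot{\bf s}+\omega_\alpha^2{\bf s})
=q_\alpha({\bf E}+B\,\dot{\bf s}\times{\bf b}).
\end{equation}
Free carriers have $\omega_\alpha=0$. At imaginary frequency $\omega=i\xi$,
$\xi>0$, the susceptibility $\chi=\epsilon-1$ is
\begin{equation}
\chi=\chi_L+\sum_\alpha n_\alpha q_\alpha^2\,(S_\alpha+B\xi q_\alpha J)^{-1},
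\qquad
S_\alpha=m_\alpha(\xi^2+\gamma_\alpha\xi+\omega_\alpha^2).
\label{chi}
\end{equation}
Here $J{\bf s}={\bf b}\times{\bf s}$, and $\chi_L\ge0$ is a background that does
not depend on $B$. We allow $\chi_L$ and $S_\alpha>0$ to be real symmetric
tensors, and call the medium isotropic when they are scalars. All coefficients,
including $S_\alpha^{-1}$, are bounded functions of position. The model of
Ref.~\cite{source} has one species, with $\gamma=\omega_\alpha=0$ and
$\chi_L=\epsilon_L-1$.

Let $V$ send a field ${\bf E}$ to the list
$(\chi_L^{1/2}{\bf E},\,q_\alpha n_\alpha^{1/2}S_\alpha^{-1/2}{\bf E})$. Let $A$
act as zero on the first entry and as
$\xi q_\alpha S_\alpha^{-1/2}JS_\alpha^{-1/2}$ on the others. Then
\begin{equation}
\chi=V^\dagger(1+BA)^{-1}V,\qquad A^\dagger=-A,
\label{form}
\end{equation}
with $V$ and $A$ independent of $B$. The operator $A$ is anti-Hermitian because
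the Lorentz force does no work.

\section{Reflection in the Voigt and Faraday configurations}

A polarization ${\bf P}$ produces the field $-G{\bf P}$, where in Fourier space
\begin{equation}
G({\bf q})=\frac{\xi^2+{\bf q}{\bf q}^T}{\xi^2+q^2},\qquad 0\le G\le1 .
\label{G}
\end{equation}
Write $G_{ij}$ for its blocks between bodies $i,j=1,2$. The polarization of
body $j$ in an incident field is ${\cal T}_j{\bf E}_{\rm inc}$, with
${\cal T}_j=(1+\chi_jG_{jj})^{-1}\chi_j$. Define
\begin{equation}
N_j=1+V_jG_{jj}V_j^\dagger,\qquad
\hat A_j=N_j^{-1/2}A_jN_j^{-1/2},\qquad
U_j=(1+B\hat A_j)^{-1}.
\end{equation}
If $X=(N_j+BA_j)^{-1}V_j{\bf E}_{\rm inc}$, then ${\bf P}=V_j^\dagger X$ solves
${\bf P}=\chi_j({\bf E}_{\rm inc}-G_{jj}{\bf P})$. Hence
\begin{equation}
{\cal T}_j=V_j^\dagger N_j^{-1/2}\,U_j\,N_j^{-1/2}V_j .
\label{T}
\end{equation}
All dependence on $B$ is now in $U_j$. Since $\hat A_j$ is anti-Hermitian, each
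$U=U_j$ satisfies
\begin{equation}
\tfrac12(U+U^\dagger)=U^\dagger U=UU^\dagger,\qquad
\|U\|\le1,\qquad B\,\partial_BU=U^2-U ,
\label{U}
\end{equation}
and $U(-B)=U(B)^\dagger$.

Suppose that body 1 lies in $z\le-L/2$ and body 2 in $z\ge L/2$. For an in-plane
wave vector ${\bf k}=k(\cos\varphi,\sin\varphi)$ put
\[
\kappa=\sqrt{k^2+\xi^2},\qquad
{\bf e}_s=\hat{\bf z}\times\hat{\bf k},\qquad
{\bf p}_\pm=\kappa\hat{\bf k}\pm ik\hat{\bf z}.
\]
Integrating Eq.~(\ref{G}) over $q_z$ gives, for $z>z'$,
\[
G(z,z')=\frac{e^{-\kappa(z-z')}}{2\kappa}
\left(\xi^2{\bf e}_s{\bf e}_s^\dagger+{\bf p}_+{\bf p}_-^\dagger\right).
\]
Thus $G_{21}=W_2e^{-\kappa L}W_1^\dagger$, where $W_j$ acts on TE and TM
amplitudes $v=(v_s,v_p)$ by
\begin{equation}
W_1v=\frac{e^{\kappa(z+L/2)}}{\sqrt{2\kappa}}(\xi v_s{\bf e}_s+v_p{\bf p}_-),
\qquad
W_2v=\frac{e^{-\kappa(z-L/2)}}{\sqrt{2\kappa}}(\xi v_s{\bf e}_s+v_p{\bf p}_+).
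\label{W}
\end{equation}
The reflection operator of body $j$ is
\begin{equation}
R_j=W_j^\dagger{\cal T}_jW_j=K_j^\dagger U_jK_j,\qquad K_j=N_j^{-1/2}V_jW_j .
\label{R}
\end{equation}
By a plate we mean a body whose properties, including ${\bf b}$, depend only on
$z$. For a plate $R_j$ is a $2\times2$ matrix at each ${\bf k}$. In this basis a
perfect conductor has $R=1$, and an isotropic plate at $B=0$ has
$R={\rm diag}(r_s,r_p)$ with $r_s,r_p\ge0$.

In the Voigt configuration, ${\bf b}=\hat{\bf x}$, an isotropic medium has
$\chi=\chi_\parallel\hat{\bf x}\hat{\bf x}
+\chi_\perp(1-\hat{\bf x}\hat{\bf x})+\chi_HJ$.
To first order in $\chi$, Eq.~(\ref{R}) gives for a half-space
\begin{equation}
R_{sp}=\frac{\xi\cos\varphi}{4\kappa^2}
\left[(\chi_\perp-\chi_\parallel)\kappa\sin\varphi+ik\chi_H\right].
\end{equation}
Modes are therefore converted unless ${\bf k}\perp{\bf b}$, and we keep the full
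matrix.

What distinguishes the Voigt configuration is a symmetry. Let $\Pi$ be the
reflection $z\to-z$. Call two bodies a \emph{mirror pair} if the material of
body 2 is the image of that of body 1 and
${\bf b}(\Pi{\bf r})=\Pi{\bf b}({\bf r})$. From
$\Pi J_{\bf b}\Pi=-J_{\Pi{\bf b}}$ we get $\chi_2=\Pi\chi_1^\dagger\Pi$. Since
$G$ commutes with $\Pi$ and $W_2=\Pi W_1$,
\begin{equation}
R_2=R_1^\dagger .
\label{mirror}
\end{equation}
This is the factorization of Refs.~\cite{kenneth,bachas}, with the reflection
accompanied by time reversal. Identical isotropic plates in a uniform Voigt
field form a mirror pair. In the Faraday configuration, where ${\bf b}$ is
normal to the plates, they do so when the fields in the two plates are opposite.

\section{Reduction of the Casimir force by the magnetic field}

The interaction free energy is \cite{kenneth,gelbwaser}
\begin{equation}
{\cal E}=k_BT{\sum_{n\ge0}}'\Real\ln\det(1-{\cal T}_1G_{12}{\cal T}_2G_{21}).
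\end{equation}
The terms are evaluated at $\xi_n=2\pi nk_BT/\hbar$. The term $n=0$ has weight
$1/2$ and is understood as the limit $\xi\to0^+$. At $T=0$ the sum
$k_BT\sum'$ becomes $\hbar\int_0^\infty d\xi/2\pi$. We prove every inequality
at fixed $\xi>0$, so it holds at all temperatures. We assume that
${\cal E}(0)$ is finite.

Let $C=N_1^{-1/2}V_1G_{12}V_2^\dagger N_2^{-1/2}$. Applying $G\ge0$ to both
bodies together gives
\[
\begin{pmatrix}1&C\\C^\dagger&1\end{pmatrix}
\ge\begin{pmatrix}N_1^{-1}&0\\0&N_2^{-1}\end{pmatrix},
\]
so $\|C\|<1$. For bounded bodies a positive distance apart, $G_{12}$ has a
bounded kernel and $C$ is Hilbert--Schmidt. By Eq.~(\ref{T}),
\begin{equation}
-{\cal E}=k_BT{\sum_n}'\sum_{m\ge1}\frac1m\Real\Tr M^m,
\qquad M=C^\dagger U_1CU_2 .
\label{E}
\end{equation}
For plates ${\cal E}$ is taken per unit area, and $C=e^{-\kappa L}K_1K_2^\dagger$
at each ${\bf k}$. Since $\|C\|<1$ for every $L>0$, we have
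$\|C\|\le e^{-\kappa L}$. The force per unit area $F=\partial_L{\cal E}$, which is
positive for attraction, is then the convergent series
\begin{equation}
F=k_BT{\sum_n}'\int\frac{d^2k}{(2\pi)^2}\,2\kappa
\sum_{m\ge1}e^{-2m\kappa L}\Real\Tr(R_1R_2)^m .
\label{F}
\end{equation}
This is the Lifshitz formula with mode conversion \cite{bruno,fuchs}.

\medskip\noindent\textbf{Result 1.}
\emph{For a mirror pair of any shape, $-{\cal E}$ is nonnegative and
nonincreasing in $|B|$. For a mirror pair of plates the same holds for $F$ and
for every $(-\partial_L)^jF$. For isotropic plates in a uniform Voigt field, with
any depth profile and some $n_\alpha\not\equiv0$, $F$ is strictly decreasing in
$|B|$.}

\medskip
The proof rests on one identity. Let $R=K^\dagger UK$, with $K$ independent of
$B$. Let $\sigma$ be a singular value of $R$, with unit vectors $u,v$ such that
$Rv=\sigma u$ and $R^\dagger u=\sigma v$. Put
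\[
f=UKv,\qquad g=U^\dagger Ku .
\]
The first relation in Eq.~(\ref{U}) gives
\begin{equation}
\|f\|^2=\Real\langle v,Rv\rangle=\sigma\Real\langle u,v\rangle,\qquad
\|g\|^2=\Real\langle u,R^\dagger u\rangle=\sigma\Real\langle u,v\rangle .
\label{norms}
\end{equation}
The last relation gives
$B\langle u,(\partial_BR)v\rangle=\langle g,f\rangle-\sigma$. Now insert
$2\Real\langle g,f\rangle=\|f\|^2+\|g\|^2-\|f-g\|^2$ and
$2\Real\langle u,v\rangle=2-\|u-v\|^2$. The result is
\begin{equation}
B\Real\langle u,(\partial_BR)v\rangle
=-\tfrac12\left(\sigma\|u-v\|^2+\|f-g\|^2\right).
\label{key}
\end{equation}
Summing over a singular value decomposition of $R$, we obtain
\begin{align}
B\,\partial_B\Tr(R^\dagger R)^m
&=2m\sum_j\sigma_j^{2m-1}B\Real\langle u_j,(\partial_BR)v_j\rangle\nonumber\\
&=-m\sum_j\sigma_j^{2m-1}\left(\sigma_j\|u_j-v_j\|^2+\|f_j-g_j\|^2\right)\le0 .
\label{mono}
\end{align}
These traces are even in $B$, because $R(-B)=R(B)^\dagger$.

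For a mirror pair, Eq.~(\ref{mirror}) gives $\Tr M^m=\Tr(R^\dagger R)^m$ with
$K=K_1e^{-\kappa L/2}$. For a bounded body this $K$ is Hilbert--Schmidt, so the
traces exist and may be differentiated. Every term of Eqs.~(\ref{E}) and
(\ref{F}) is thus nonnegative and nonincreasing in $|B|$. Applying $-\partial_L$
to Eq.~(\ref{F}) only multiplies each term by $2m\kappa$.

To prove strictness, suppose that Eq.~(\ref{mono}) vanishes for $m=1$ at some
$B\ne0$, $\xi$ and ${\bf k}$. If $\sigma_j>0$, then $u_j=v_j$ and $f_j=g_j$, so
\[
(1+B\hat A)f_j=Kv_j=(1-B\hat A)f_j .
\]
Hence $\hat Af_j=0$ and $f_j=Kv_j$. If $\sigma_j=0$, Eq.~(\ref{norms}) gives
$Kv_j=0$. Therefore $\hat AK=0$, that is, $AN^{-1}VW=0$.

Now $N^{-1}VWv=V{\bf E}$, where ${\bf E}=(1+GV^\dagger V)^{-1}Wv$ is the total
electric field in the plate at $B=0$. So ${\bf b}\times{\bf E}=0$ wherever some
$n_\alpha>0$. For an incident TE wave, however, ${\bf E}=\psi(z){\bf e}_s$, where
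$\psi$ is the decaying solution of $\psi''=(\kappa^2+\xi^2\chi)\psi$ and has no
zeros. This forces ${\bf k}\perp{\bf b}$. The derivative is therefore strictly
negative for almost all ${\bf k}$, which completes the proof.

\medskip
An experiment is more likely to place a magnetized semiconductor opposite a
metal sphere or plate whose cyclotron frequency is negligible. No symmetry is
needed in that case.

\medskip\noindent\textbf{Result 2.}
\emph{Let body 2 be insensitive to the field, $A_2=0$. For any shapes and any
field pattern, $-{\cal E}$ is nonnegative and nonincreasing in $|B|$. For plates
the same holds for $F$.}

\medskip
Here $M=C^\dagger U_1C$. For $0\le s\le1$ let $D_s=1-sCC^\dagger$, which is
positive and invertible. Put $C_s=D_s^{-1/2}C$ and
$A_s=D_s^{-1/2}\hat A_1D_s^{-1/2}$. Then
\[
M(1-sM)^{-1}=C^\dagger(D_s+B\hat A_1)^{-1}C=C_s^\dagger(1+BA_s)^{-1}C_s .
\]
Since $A_s$ is anti-Hermitian,
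\begin{equation}
\Real\Tr M(1-sM)^{-1}=\Tr C_s^\dagger(1+B^2A_s^\dagger A_s)^{-1}C_s .
\label{one}
\end{equation}
This is nonnegative and nonincreasing in $|B|$, by the mechanism familiar from
classical magnetoconductivity \cite{pippard}. Its integral over $0\le s\le1$ is
the sum over $m$ in Eq.~(\ref{E}). Its value at $s=1$ is the sum over $m$ in
Eq.~(\ref{F}). This proves Result 2.

\medskip\noindent\textbf{Result 3.}
\emph{For any two bodies and any field pattern,
$|{\cal E}(B)|\le-{\cal E}(0)$. For plates, $|F(B)|\le F(0)$ and}
\begin{equation}
|F(B)|\le\sqrt{F_{11}(B)F_{22}(B)},
\label{CS}
\end{equation}
\emph{where $F_{jj}$ is the force between plate $j$ and its mirror partner. The
free energies of plates obey the analogous inequality.}

\medskip
We use H\"older's inequality for Schatten norms \cite{simon},
$|\Tr X_1\cdots X_{2m}|\le\prod_i\|X_i\|_{2m}$, where
$\|X\|_{2m}^{2m}=\Tr(X^\dagger X)^m$. Since $\|U_j\|\le1$, it gives
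$|\Tr M^m|\le\Tr(C^\dagger C)^m$, which is the value at $B=0$. This proves the
first two bounds. It also gives
\[
|\Tr(R_1R_2)^m|^2\le\Tr(R_1^\dagger R_1)^m\,\Tr(R_2^\dagger R_2)^m .
\]
The Cauchy--Schwarz inequality in Eqs.~(\ref{E}) and (\ref{F}) then yields the
remaining bounds, as is usual with reflection positivity \cite{bachas}.

By Result 1, the right side of Eq.~(\ref{CS}) is nonincreasing in $|B|$. For
identical isotropic plates with in-plane fields of equal strength,
$F_{11}=F_{22}$ by rotation invariance. Parallel fields therefore give the
strongest attraction and the lowest free energy at every distance.

This last statement disagrees with Ref.~\cite{metalidis}, where antiparallel
in-plane magnetizations are favored at large distance in the Drude model. There
the longitudinal and transverse Kerr terms have opposite signs. Here, at lowest
order in reflections, the energy difference is proportional to
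$\Real\Tr(RR^\dagger-R^2)=\frac12\|R-R^\dagger\|_2^2$, so the two terms add.

Monotonicity does not hold in every configuration. Consider two collisionless
electron sheets in a uniform Faraday field, with cyclotron frequency $\omega_c$
and Drude weight $D=n_{\rm 2D}q^2/m$. On the in-plane components,
$W={\rm diag}(\xi,\kappa)/\sqrt{2\kappa}$ and $G_{jj}=WW^\dagger$. Both sheets
then have
\[
R^{-1}=1+\frac2D\,{\rm diag}\!\left(\kappa,\frac{\xi^2}{\kappa}\right)+hJ,
\qquad h=\frac{2\omega_c}{D}.
\]
At $T=0$, as $D\to\infty$ with $h$ fixed, the ratio of $F$ to the ideal Casimir
force tends to $\Real\Li_4[(1+ih)^{-2}]/\zeta(4)$. This is the known result for
Hall sheets \cite{wilson,fialkovsky}, and it is negative at $h=\sqrt3$. For
large fixed $D$ the force is thus attractive at $B=0$, repulsive at an
intermediate field, and tends to zero as $B\to\infty$.

\section{Largest reduction in the Voigt configuration}

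We now take identical isotropic plates with ${\bf b}=\hat{\bf x}$. In this
section $\epsilon(z)=1+\chi(z)$ is the permittivity at $B=0$. We assume that, at
each $\xi$, it does not increase with depth. This covers half-spaces,
homogeneous slabs of any thickness, and films on substrates of lower
permittivity.

\medskip\noindent\textbf{Result 4.}
\emph{At every field, separation and temperature,}
\begin{equation}
F(B)\ge\tfrac{3}{32}F_{\rm TM}(0)+\tfrac58F_{\rm TE}(0)\ge\tfrac3{32}F(0),
\label{floor}
\end{equation}
\emph{where $F_{\rm TM}(0)$ and $F_{\rm TE}(0)$ are the two parts of the
zero-field force. The infimum of $F(B)/F(0)$ over such plates is $3/32$.}

\medskip
We first pass to infinite field. As $B\to\infty$, $U$ tends strongly to the
orthogonal projector $Q$ on $\ker\hat A$. Hence $R\to R_\infty=K^\dagger QK$, and
\begin{equation}
\langle v,R_\infty v\rangle=\|QKv\|^2
=\max_{X\in\ker A}\left[2\Real\langle X,VWv\rangle-\langle X,NX\rangle\right].
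\end{equation}
Every list $X$ whose entries all point along $\hat{\bf x}$ lies in $\ker A$.
Restricting the maximum to these gives $R_\infty\ge R_w$, where $R_w$ is the
reflection matrix of the uniaxial medium $\chi(z)\hat{\bf x}\hat{\bf x}$.

Place the surface of plate 1 at $z=0$, let dots now denote derivatives in
$t=\kappa z$, and put
\[
a=\xi^2/\kappa^2,\qquad \beta=\cos^2\varphi+a\sin^2\varphi .
\]
By Eq.~(\ref{G}), $G_{xx}=\beta(1-\partial_t^2)^{-1}$. By Eq.~(\ref{W}), the
$x$ component of $Wv$ is proportional to
$-\xi v_s\sin\varphi+\kappa v_p\cos\varphi$, whose coefficient vector has squared
length $\kappa^2\beta$. So $R_w$ has rank one. Its eigenvalue $\rho(\beta)$ is
the reflection coefficient of the scalar problem
\begin{equation}
\ddot\psi=(1+\beta\chi)\psi,\qquad \psi(-\infty)=0,\qquad
\psi=e^t-\rho\, e^{-t}\quad(t>0).
\end{equation}
The zero-field TE coefficient solves the same problem, with $r_s=\rho(a)$. From
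Eq.~(\ref{mono}) and $R_\infty\ge R_w$ we have, for every $B$,
\begin{equation}
\Tr(R^\dagger R)^m\ge\Tr R_\infty^{2m}\ge\rho(\beta)^{2m}.
\label{wire}
\end{equation}

Next we compare $\rho$ with $r_s$ and $r_p$. The magnetic field of a TM wave
obeys $\partial_t(\dot H/\epsilon)=(1+a\chi)H/\epsilon$, with
$H=e^t+r_pe^{-t}$ for $t>0$. Integrating the two wave equations by parts gives
\begin{align}
y\equiv\frac{1+\rho}{1-\rho}
&=\min_{\psi(0)=1}\int_{-\infty}^0
\left[\dot\psi^2+(1+\beta\chi)\psi^2\right]dt,\label{y}\\
\frac1Y\equiv\frac{1-r_p}{1+r_p}
&=\min_{H(0)=1}\int_{-\infty}^0
\left[\frac{\dot H^2}{\epsilon}+\Big(a+\frac{1-a}{\epsilon}\Big)H^2\right]dt .
\label{Y}
\end{align}
Write $\rho_1=\rho(1)$. We need three facts.

(i) By Eq.~(\ref{y}), $y$ is a minimum of nondecreasing affine functions of
$\beta$. So $y$ is concave and nondecreasing in $\beta$, and so is
$\rho=1-2/(y+1)$. Hence
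\begin{equation}
\rho(\beta)\ge\rho_1\cos^2\varphi+r_s\sin^2\varphi\ge r_s .
\label{concave}
\end{equation}

(ii) At fixed $\xi$, raising $\kappa$ lowers $a$ and does not lower
$\epsilon(t/\kappa)$ at any $t<0$. Neither change raises the integrand of
Eq.~(\ref{Y}). Hence $r_p$ is nondecreasing in $\kappa$.

(iii) The TM coefficient satisfies
\begin{equation}
r_p\le\frac{2\rho_1}{1+\rho_1^2}.
\label{rp}
\end{equation}
To see this, set $\beta=1$ and let $y(t)$ and $Y(t)$ refer to the medium cut off
at $t$. They obey the Riccati equations
\[
\dot y=\epsilon-y^2,\qquad \dot Y=\epsilon-(1+a\chi)Y^2/\epsilon .
\]
Because $\epsilon$ is nondecreasing in $t$, Eqs.~(\ref{y}) and (\ref{Y}) give
$1\le y^2\le\epsilon$ and $1\le Y\le\epsilon$ at each $t$. Therefore
\[
\partial_t(y^2)=2y(\epsilon-y^2)\ge2(\epsilon-y^2)\ge\epsilon-y^4/\epsilon .
\]
The bounded function $\Delta=y^2-Y$ then satisfies
$\dot\Delta\ge-\lambda\Delta$, with
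$\lambda=(y^2+Y)/\epsilon\ge2/\sup\epsilon$. It follows that
$\Delta(0)\ge\Delta(t_0)\exp(-\int_{t_0}^0\lambda\,dt)$, and the right side tends
to zero as $t_0\to-\infty$. So $Y\le y^2$ at the surface, which is
Eq.~(\ref{rp}).

We can now bound the force. Write $F=(k_BT/\pi)\sum_n'\phi(\xi_n)$, with
\[
\phi=\sum_{m\ge1}\int_\xi^\infty\kappa^2e^{-2m\kappa L}\,
\overline{\Tr(R^\dagger R)^m}\,d\kappa ,
\]
where the bar is the average over $\varphi$. In the $m$th term of the zero-field
TM part, substitute $\kappa\to\kappa/m$ and use (ii):
\begin{equation}
\phi_{\rm TM}
=\sum_m\frac1{m^3}\int_{m\xi}^\infty\kappa^2e^{-2\kappa L}r_p(\kappa/m)^{2m}d\kappa
\le\int_\xi^\infty\kappa^2e^{-2\kappa L}\Li_3(r_p^2)\,d\kappa .
\end{equation}
Since $\zeta(3)-1<1/4$, Eq.~(\ref{rp}) gives
\[
\Li_3(r_p^2)\le r_p^2\Big(1+\frac{r_p^2}4\Big)
\le\frac{4\rho_1^2}{(1+\rho_1^2)^2}(1+\rho_1^2)\le4\rho_1^2 .
\]
Thus
\begin{equation}
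\phi_{\rm TM}\le4\int_\xi^\infty\kappa^2e^{-2\kappa L}\rho_1^2\,d\kappa .
\label{TM}
\end{equation}
On the other hand, Eq.~(\ref{concave}) gives
\[
\overline{\rho(\beta)^2}\ge\tfrac18(3\rho_1^2+2\rho_1r_s+3r_s^2)
\ge\tfrac38\rho_1^2+\tfrac58r_s^2 ,
\]
and $\rho(\beta)^{2m}\ge r_s^{2m}$ for $m\ge2$. With Eq.~(\ref{wire}),
\[
\phi(B)\ge\tfrac38\int_\xi^\infty\kappa^2e^{-2\kappa L}\rho_1^2\,d\kappa
+\tfrac58\phi_{\rm TE}.
\]
Inserting Eq.~(\ref{TM}) proves Eq.~(\ref{floor}). Together with the strict
decrease in Result 1, this proves Eq.~(\ref{main}).

It remains to show that $3/32$ is optimal. Take half-spaces at $T=0$ with one
species and $\chi_L=0$. Then $R_\infty=R_w$, and $F(B)$ decreases to the
corresponding force $F_\infty$. The coefficients are
\[
\rho(\beta)=\frac{\sqrt{1+\beta\chi}-1}{\sqrt{1+\beta\chi}+1},\qquad
r_p=\frac{\epsilon-\sqrt{1+a\chi}}{\epsilon+\sqrt{1+a\chi}} .
\]
Both are at most $\chi/(2+\chi)$, which is square integrable in $\xi$. As
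$L\to0$ at fixed $\xi$ and $\kappa L$, we have $a\to0$. Dominated convergence
gives
\begin{equation}
\lim_{L\to0}\frac{F_\infty}{F(0)}=
\frac{\int_0^\infty\overline{\Li_3[\rho(\cos^2\varphi)^2]}\,d\xi}
{\int_0^\infty\Li_3[\chi^2/(2+\chi)^2]\,d\xi}.
\label{ratio}
\end{equation}
For bound charges, $\chi=\omega_p^2/(\xi^2+\omega_0^2)$, let
$\omega_p/\omega_0\to0$. Uniformly in $\xi$, the two integrands become
$\chi^2\,\overline{\cos^4\varphi}/16$ and $\chi^2/4$. The ratio tends to
$\frac14\cdot\frac38=\frac3{32}$, which completes the proof.

The extremal medium consists of dilute bound charges. For free carriers,
$\chi=\omega_p^2/[\xi(\xi+\gamma)]$, Eq.~(\ref{ratio}) can be evaluated as
$\gamma/\omega_p\to\infty$. In that limit $\chi=1/\eta$, with
$\eta=\gamma\xi/\omega_p^2$. The substitution $\eta=\cos^2\varphi\,\sinh^2w$
gives $\rho=e^{-2w}$, and the ratio becomes
\begin{equation}
\frac{\sum_m m^{-3}(4m^2-1)^{-1}}{2\sum_m m^{-3}(2m-1)^{-1}}
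=\frac{8\ln2-4-\zeta(3)}{2\,[\,8\ln2-\pi^2/3-\zeta(3)\,]}\approx0.163 .
\end{equation}
The best constant for free carriers alone therefore lies between
$3/32\approx0.094$ and $0.163$. We have not determined it.

\section{Conclusions}

The decrease of the Casimir force found numerically in Ref.~\cite{source} is an
exact property of Drude--Lorentz slabs in the Voigt configuration. It survives
mode conversion, losses, layering and temperature. For homogeneous slabs the
field can divide the force by a factor approaching $32/3$, but by no more. The
same limits apply to pull-in. A slab held by a spring with rest gap $L_0$ needs
a stiffness per unit area of at least $\inf_{0<L<L_0}F/(L_0-L)$. This threshold
never rises with the field and never falls below $3/32$ of its zero-field value.

For curved bodies our statements concern the free energy, not its derivative.
All results assume the response (\ref{chi}), in which the field enters only
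through the Lorentz force. Landau quantization, spin effects and magnetic
permeability lie outside this form and would need a separate treatment.

\end{document}
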